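\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\title[A short proof of the mirror equivalence theorem]{A short proof of the mirror equivalence theorem for coset vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tens}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}

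\begin{document}

\begin{abstract}
We give a short proof of McRae's mirror equivalence theorem. Let $A\cong\bigoplus_{i\in I}U_i\otimes V_i$ be a simple conformal vertex algebra in which $U$ and $V$ form a dual pair. Suppose that the $U_i$ are distinct simple objects of a semisimple ribbon category of $U$-modules, and that the $V_i$ are semisimple objects of a braided tensor category of $V$-modules which need not be rigid. The theorem says that the $U_i$ and the $V_i$ are the simple objects of two braid-reversed equivalent ribbon categories. We obtain the equivalence from the multiplicity functor $\Hom_U(\bullet,A)$, whose tensor structure is the vertex operator of $A$. The proof uses no category of $A$-modules, no categorical dimensions, and no earlier case of the theorem. It treats finite and infinite $I$ alike, and so removes the two additional hypotheses previously imposed for infinite $I$.
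\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

When two algebraic structures act on one space and each is the commutant of the other, one expects that passing to multiplicity spaces will match representations of the first with representations of the second. The double centralizer theorem is the model for such statements. Modules for a vertex operator algebra can also be fused and braided, so here one can ask that the matching be an equivalence of tensor categories. The point of this paper is that this, too, can be proved by working directly with multiplicity spaces.

We consider a conformal vertex algebra $A$ extending a tensor product $U\otimes V$ of vertex operator algebras, each factor being the coset of the other. McRae's mirror equivalence theorem \cite[Theorem 1.1]{McR2} compares the $U$-modules and the $V$-modules that appear in $A$, and it requires a rigid tensor category only on the side of $U$. We prove it in the following form:

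\begin{theo}\label{thm:main}
Suppose $U$ and $V$ are simple self-contragredient vertex operator algebras and $A$ is a simple conformal vertex algebra, and assume the following.
\begin{itemize}
\item[(a)] We are given a conformal embedding $\iota_A:U\otimes V\rightarrow A$.

\item[(b)] The $U\otimes V$-module $A$ decomposes as
\begin{equation*}
A\cong\bigoplus_{i\in I}U_i\otimes V_i,
\end{equation*}
with $I$ finite or infinite, the $U_i$ pairwise non-isomorphic simple $U$-modules, and the $V_i$ non-zero semisimple $V$-modules.

\item[(c)] For some index $0\in I$ we have $U_0=U$, $V_0=V$, and $\dim\Hom_V(V,V_i)=\delta_{i,0}$ for all $i\in I$.

\item[(d)] Every $U_i$ belongs to $\cU$, a locally finite semisimple braided ribbon category of $U$-modules closed under contragredients.

\item[(e)] Every $V_i$ belongs to $\cV$, a braided tensor category of grading-restricted generalized $V$-modules closed under submodules, quotients, and contragredients.
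\end{itemize}
Write $\cU_A\subseteq\cU$ and $\cV_A\subseteq\cV$ for the full subcategories of finite direct sums of the $U_i$ and of the $V_i$, respectively. Then:
\begin{enumerate}
\item $\cU_A$ is a tensor subcategory of $\cU$, closed under duals.

\item The $V_i$ are simple and pairwise non-isomorphic, and $\cV_A$ is a semisimple ribbon (in particular, rigid) tensor subcategory of $\cV$.

\item There is a braid-reversed tensor equivalence $\tau:\cU_A\rightarrow\cV_A$ sending each $U_i$ to the contragredient $V_i'$, up to isomorphism.
\end{enumerate}
\end{theo}

This is the statement of \cite{McR2} with two hypotheses deleted. For infinite $I$, it is assumed there that all modules in $\cV$ are finitely generated, and that certain intertwining operators into direct limits have their images in the Deligne product of $\cU$ and $\cV$. These conditions give access to the tensor structure on the direct limit completion \cite{CMY}, which we do not use.

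Results of this kind were first found with rigidity on both sides. For \'etale algebras in products of braided fusion categories, see \cite[Theorem 3.6]{DNO}. Lin \cite{Lin} considered strongly rational vertex operator algebras, and Creutzig, Kanade, and McRae \cite[Main Theorem 3(2)]{CKM2} treated the case that $\cU$ and $\cV$ are both ribbon categories. The version in \cite{McR2}, in which rigidity of $\cV_A$ is a conclusion, has been applied to Virasoro algebras, affine vertex operator algebras, and $W$-algebras \cite{McR2, CGL, CDN}. Recently, building on \cite{EP}, rigidity was proved in \cite{McR3} for objects of moderate growth, and hence for $C_1$-cofinite modules when these are closed under contragredients. Together with \cite{CKM2}, this gives a second route to the mirror equivalence for such categories. Theorem \ref{thm:main} has no growth hypothesis, and our proof is independent of these results.

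We now describe the proof and compare it with the original one. In \cite{McR2}, a $U$-module is induced to the tensor category of non-local $A$-modules \cite{KO, CKM1}, and taking $U$-invariants then yields a lax monoidal functor to $\cV$. Its structure maps $J$ involve the braiding. The crucial fact that the image of $J$ contains a certain copy of $V$ \cite[Lemma 4.4]{McR2} comes from a self-duality of $A$ and a long calculation which ends in a non-zero categorical dimension. Injectivity and surjectivity of $J$ are then proved in turn, rigidity of $\cV_A$ follows, and the equivalence itself is quoted from \cite{CKM2}.

We use instead the contravariant functor
\begin{equation*}
F(M)=\Hom_U(M,A).
\end{equation*}
Its structure maps $J_{M,N}:F(M)\tens F(N)\rightarrow F(M\tens N)$ are just the multiplication of $A$, so their compatibility with units, associativity, and braiding restates the vertex algebra axioms. The crucial fact about the image of $J$ becomes the observation that the ideal generated by $U_i\otimes V_i$ contains the vacuum (Lemma \ref{lem:image}). A single morphism then shows that $J$ is both injective and surjective (Theorem \ref{thm:J_iso}). Finally, a count of homomorphisms shows that $F$, composed with duality, is the required equivalence. Apart from the foundations of vertex algebras and tensor categories, we quote only the description of fusion products of $U\otimes V$-modules (Theorem \ref{thm:product}). That result does not involve $A$, and it is also the starting point of \cite{McR2}.

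Several ideas in this argument are borrowed. The plan of deducing invertibility of $J$ from the presence of $V$ in its image is McRae's, and our proof of Theorem \ref{thm:J_iso} merges and shortens the two halves of his \cite[Theorem 4.5]{McR2}, the first of which goes back to \cite[Theorem 4.7]{McR1}. The mechanism is the classical one for Morita contexts and strongly graded rings \cite[Chapter II]{Ba}, \cite{Da}. Lemma \ref{lem:star} is a form of the theorem of \cite{HKL} that extensions are commutative algebras; see also \cite[Theorem 5.7]{CKM2}. Viewing an algebra $A$ as a lax monoidal functor $\Hom(\bullet,A)$ is standard; see for example \cite[Section 1.1]{JP}.

Section \ref{sec:prelim} fixes notation and lists the standard facts that we use. Section \ref{sec:setting} expresses the vertex operator of $A$ in terms of fusion products. Section \ref{sec:mirror} proves Theorem \ref{thm:main} and ends with the sign changes needed for superalgebras.

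\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories}

As in \cite{McR2}, a tensor category is a $\CC$-linear abelian monoidal category whose tensor product $\tens$ is bilinear and right exact in each variable. It need not be rigid. We write $l$ and $r$ for the unit isomorphisms, $\cA_{L,M,N}:L\tens(M\tens N)\rightarrow(L\tens M)\tens N$ for the associativity isomorphisms, and $\cR$ for the braiding. A tensor functor $\tau$ between braided tensor categories, with structure isomorphisms $K_{M,N}:\tau(M)\tens\tau(N)\rightarrow\tau(M\tens N)$, is \textit{braid-reversed} if
\begin{equation}\label{eqn:reversed}
K_{N,M}\circ\cR_{\tau(M),\tau(N)}=\tau(\cR_{N,M}^{-1})\circ K_{M,N}.
\end{equation}

A dual $M^*$ of an object $M$ comes with an evaluation $e_M:M^*\tens M\rightarrow\vac$ and a coevaluation $c_M:\vac\rightarrow M\tens M^*$ satisfying the two rigidity axioms. With unit and associativity isomorphisms suppressed, one of these reads
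\begin{equation}\label{eqn:zigzag}
(e_M\tens\Id_{M^*})\circ(\Id_{M^*}\tens c_M)=\Id_{M^*}.
\end{equation}
We use the following standard facts; see \cite[Section 2.10]{EGNO}, \cite[Chapter 2]{BK}, and \cite{JS}.
\begin{itemize}
\item If $M$ has a dual, there are natural isomorphisms
\begin{equation}\label{eqn:adjunction}
\begin{aligned}
\Hom(L\tens M,N)&\cong\Hom(L,N\tens M^*),\\
\Hom(M^*\tens L,N)&\cong\Hom(L,M\tens N).
\end{aligned}
\end{equation}

\item In a braided category, left duals are also right duals, so $M^{**}\cong M$. Strong monoidal functors between braided categories, covariant or contravariant, preserve duals.

\item In a rigid braided category, $M\mapsto M^*$ is an anti-equivalence which reverses the order of tensor products. Under the canonical identifications $(N\tens M)^*=M^*\tens N^*$, we have $(\cR_{M,N})^*=\cR_{M^*,N^*}$.

\item The isomorphisms $\cR_{N,M}:N\tens M\rightarrow M\tens N$ make the identity functor a monoidal equivalence between a braided category and the same category with the order of tensor products reversed.
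\end{itemize}

\subsection{Vertex operator algebras}\label{subsec:VOAs}

Modules for a vertex operator algebra $V$ are grading-restricted generalized modules, and intertwining operators may be logarithmic. In a locally finite semisimple category of modules, every object is a finite direct sum of simple modules. A braided tensor category of $V$-modules always carries the structure of Huang, Lepowsky, and Zhang \cite{HLZ}, which has the following description (see also \cite[Section 3.3]{CKM1}).
\begin{itemize}
\item The tensor product $W_1\tens W_2$ comes with an intertwining operator $\cY=\cY_{W_1,W_2}$ of type $\binom{W_1\tens W_2}{W_1\,W_2}$. Every intertwining operator of type $\binom{W_3}{W_1\,W_2}$, with $W_3$ in the category, equals $f\circ\cY$ for a unique homomorphism $f:W_1\tens W_2\rightarrow W_3$. Tensor products of homomorphisms satisfy $(g_1\tens g_2)\circ\cY=\cY\circ(g_1\otimes g_2)$.

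\item The unit and braiding isomorphisms satisfy $r_W=l_W\circ\cR_{W,V}$ and
\begin{equation*}
l_W(\cY(v,x)w)=Y_W(v,x)w,\qquad\cR(\cY(w_1,x)w_2)=e^{xL(-1)}\cY(w_2,e^{\pi i}x)w_1.
\end{equation*}

\item For real numbers $r_1>r_2>r_1-r_2>0$, the isomorphism $\cA_{W_1,W_2,W_3}$ sends
\begin{equation}\label{eqn:assoc}
\cY(w_1,r_1)\cY(w_2,r_2)w_3\longmapsto\cY(\cY(w_1,r_1-r_2)w_2,r_2)w_3.
\end{equation}
Both sides converge in each conformal weight space, and the weight components of the vectors on the left span $W_1\tens(W_2\tens W_3)$ \cite[Part V, Corollary 7.17]{HLZ}.

\item The natural automorphism $\theta=e^{2\pi iL(0)}$ satisfies $\theta_V=\Id_V$ and the balancing equation.
\end{itemize}
If $V$ is self-contragredient and the category is closed under contragredients, then the symmetries of intertwining operators give natural isomorphisms
\begin{equation}\label{eqn:contra}
\Hom_V(X\tens W,V)\cong\Hom_V(X,W');
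\end{equation}
see \cite[Section 5.5]{FHL} and \cite[Theorem 2.12]{ALSW}. Comparing with \eqref{eqn:adjunction} shows that $W^*\cong W'$ whenever $W$ has a dual.

A conformal vertex algebra $(A,Y_A)$ is $\ZZ$-graded by conformal weights, with no grading restrictions. We need three of its properties. The first is skew-symmetry: $Y_A(a,x)b=e^{xL(-1)}Y_A(b,-x)a$. The second is associativity: for $r_1$, $r_2$ as above,
\begin{equation}\label{eqn:A_assoc}
Y_A(a_1,r_1)Y_A(a_2,r_2)a_3=Y_A(Y_A(a_1,r_1-r_2)a_2,r_2)a_3
\end{equation}
in each weight space. This holds without grading restrictions, because the corresponding formal series are expansions of one element of $A[[x_1,x_2]][x_1^{-1},x_2^{-1},(x_1-x_2)^{-1}]$ \cite[Section 3.2]{FB}, and each weight component of this element is a rational function. Third, if $A$ is simple and $0\neq b\in A$, then
\begin{equation}\label{eqn:simple}
A=\mathrm{span}\lbrace a_nb\mid a\in A,\ n\in\ZZ\rbrace,
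\end{equation}
since the right side is a non-zero ideal \cite[Remark 3.9.8 and Proposition 4.5.6]{LL}.

\section{The setting}\label{sec:setting}

From now on we assume the hypotheses of Theorem \ref{thm:main}, and we write $A=\bigoplus_{i\in I}A_i$ with $A_i=U_i\otimes V_i$. Let $\cC$ be the category of finite direct sums of $U\otimes V$-modules $M\otimes W$, with $M$ in $\cU$ and $W$ in $\cV$. Fusion rules in $\cU$ are finite because $\cU$ is locally finite, so the following result applies.

\begin{theo}[{\cite[Theorem 5.2 and Remark 5.3]{CKM2}}]\label{thm:product}
The category $\cC$ has the braided tensor structure of Subsection \ref{subsec:VOAs}, with
\begin{equation*}
(M_1\otimes W_1)\tens(M_2\otimes W_2)=(M_1\tens M_2)\otimes(W_1\tens W_2)
\end{equation*}
and with tensor product intertwining operator $\cY_{M_1,M_2}\otimes\cY_{W_1,W_2}$. Under this identification, tensor products of morphisms and the isomorphisms $l$, $r$, $\cA$, $\cR$ are computed factor by factor in $\cU$ and $\cV$.
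\end{theo}

If $I$ is infinite, then $A$ is not an object of $\cC$. This causes no difficulty, because we only need to multiply homomorphisms from objects of $\cC$ into $A$.

\begin{lemma}\label{lem:star}
Let $f_s:X_s\rightarrow A$, for $s=1,2,3$, be $U\otimes V$-module homomorphisms with $X_s$ in $\cC$. There is a unique homomorphism $f_1*f_2:X_1\tens X_2\rightarrow A$ such that
\begin{equation*}
(f_1*f_2)\circ\cY_{X_1,X_2}=Y_A\circ(f_1\otimes f_2).
\end{equation*}
Moreover:
\begin{enumerate}
\item $(f_1\circ g_1)*(f_2\circ g_2)=(f_1*f_2)\circ(g_1\tens g_2)$ for morphisms $g_s:\til{X}_s\rightarrow X_s$ in $\cC$.
\item $\iota_A*f_1=f_1\circ l_{X_1}$ and $f_1*\iota_A=f_1\circ r_{X_1}$.
\item $((f_1*f_2)*f_3)\circ\cA_{X_1,X_2,X_3}=f_1*(f_2*f_3)$.
\item $(f_2*f_1)\circ\cR_{X_1,X_2}=f_1*f_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $A_k$-component of $Y_A\circ(f_1\otimes f_2)$ is an intertwining operator among objects of $\cC$, so it equals $\mu_k\circ\cY_{X_1,X_2}$ for a unique $\mu_k:X_1\tens X_2\rightarrow A_k$. Only finitely many isomorphism classes of simple $U$-modules occur in $X_1\tens X_2$, and the $U_k$ are distinct. Hence almost all $\mu_k$ vanish, and $f_1*f_2=\sum_k\mu_k$ is the unique homomorphism with the required property.

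By this uniqueness, we may check (1), (2), and (4) after composing with $\cY$. Then (1) is the definition of $g_1\tens g_2$, the first identity in (2) says that $f_1$ is a $U\otimes V$-module homomorphism, and (4) is skew-symmetry. The second identity in (2) follows from the first, from (4), and from $r=l\circ\cR$. For (3), apply both sides to $\cY(w_1,r_1)\cY(w_2,r_2)w_3$. By \eqref{eqn:assoc}, the results are the two sides of \eqref{eqn:A_assoc} with $a_s=f_s(w_s)$. Since the weight components of these vectors span $X_1\tens(X_2\tens X_3)$, (3) follows.
\end{proof}

\section{The mirror equivalence theorem}\label{sec:mirror}

\subsection{The multiplicity functor}

For $M$ in $\cU$, set $F(M)=\Hom_U(M,A)$, with $V$ acting through its action on $A$. For a morphism $h$ in $\cU$, let $F(h)$ be precomposition with $h$. Since $M$ is a finite direct sum of simple modules, Schur's lemma gives
\begin{equation}\label{eqn:F}
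F(M)\cong\bigoplus_{i\in I}\Hom_U(M,U_i)\otimes V_i,
\end{equation}
with finitely many non-zero terms. Thus $F$ is a contravariant linear functor from $\cU$ to $\cV_A$. We have $F(U_i)\cong V_i$, and $F$ annihilates the simple objects outside $\cU_A$.

For $W$ in $\cV$, there is a bijection
\begin{equation*}
\Hom_V(W,F(M))\longrightarrow\Hom_{U\otimes V}(M\otimes W,A),\qquad g\longmapsto\widehat{g},
\end{equation*}
where $\widehat{g}(m\otimes w)=g(w)(m)$. We call $\widehat{g}$ the transpose of $g$, and we write $\varepsilon_M:M\otimes F(M)\rightarrow A$ for the transpose of $\Id_{F(M)}$. The image of $\varepsilon_{U_i}$ is $A_i$. Using Theorem \ref{thm:product} and Lemma \ref{lem:star}, define
\begin{equation*}
\varphi:V\longrightarrow F(U),\qquad J_{M,N}:F(M)\tens F(N)\longrightarrow F(M\tens N)
\end{equation*}
by
\begin{equation*}
\widehat{\varphi}=\iota_A,\qquad\widehat{J}_{M,N}=\varepsilon_M*\varepsilon_N.
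\end{equation*}
The map $\varphi$ is an isomorphism, since it is non-zero and $F(U)\cong V_0=V$ is simple.

\begin{propo}\label{prop:lax}
The triple $(F,J,\varphi)$ is a contravariant lax monoidal functor. That is, $J$ is natural and
\begin{gather}
J_{U,M}\circ(\varphi\tens\Id)=F(l_M)\circ l_{F(M)},\qquad J_{M,U}\circ(\Id\tens\varphi)=F(r_M)\circ r_{F(M)},\label{eqn:J_unit}\\
F(\cA_{L,M,N})\circ J_{L\tens M,N}\circ(J_{L,M}\tens\Id)\circ\cA_{F(L),F(M),F(N)}=J_{L,M\tens N}\circ(\Id\tens J_{M,N}).\label{eqn:J_assoc}
\end{gather}
In addition,
\begin{equation}\label{eqn:J_braid}
F(\cR_{M,N})\circ J_{N,M}\circ\cR_{F(M),F(N)}=J_{M,N}.
\end{equation}
\end{propo}

\begin{proof}
By definition, the transpose of a composition $F(h)\circ g\circ k$ is $\widehat{g}\circ(h\otimes k)$. By Lemma \ref{lem:star}(1), the transpose of $J_{M,N}\circ(g_1\tens g_2)$ is then $\widehat{g}_1*\widehat{g}_2$. So for $h_1:\til{M}\rightarrow M$ and $h_2:\til{N}\rightarrow N$, the naturality equation $J_{\til{M},\til{N}}\circ(F(h_1)\tens F(h_2))=F(h_1\tens h_2)\circ J_{M,N}$ and the equations \eqref{eqn:J_unit}--\eqref{eqn:J_braid} transpose to
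\begin{gather*}
(\varepsilon_M\circ(h_1\otimes\Id))*(\varepsilon_N\circ(h_2\otimes\Id))=(\varepsilon_M*\varepsilon_N)\circ((h_1\tens h_2)\otimes\Id),\\
\iota_A*\varepsilon_M=\varepsilon_M\circ(l\otimes l),\qquad\varepsilon_M*\iota_A=\varepsilon_M\circ(r\otimes r),\\
((\varepsilon_L*\varepsilon_M)*\varepsilon_N)\circ(\cA\otimes\cA)=\varepsilon_L*(\varepsilon_M*\varepsilon_N),\\
(\varepsilon_N*\varepsilon_M)\circ(\cR\otimes\cR)=\varepsilon_M*\varepsilon_N.
\end{gather*}
In view of Theorem \ref{thm:product}, these are parts (1)--(4) of Lemma \ref{lem:star}.
\end{proof}

\subsection{Braid-reversed tensor equivalence}

From here on we suppress unit and associativity isomorphisms, as Mac Lane's coherence theorem allows, and we identify $F(U)$ with $V$ through $\varphi$. Then \eqref{eqn:J_unit} says that $J_{U,M}$ and $J_{M,U}$ are identities. The next lemma is the only place where simplicity of $A$ is used.

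\begin{lemma}\label{lem:image}
For $i\in I$, the dual $U_i^*$ lies in $\cU_A$. The map $F(e_{U_i}):V\rightarrow F(U_i^*\tens U_i)$ is injective, and its image is contained in $\im J_{U_i^*,U_i}$.
\end{lemma}

\begin{proof}
Set $A_+=\bigoplus_{k\neq0}A_k$. By \eqref{eqn:simple}, there is some $j\in I$ for which the products $a_nb$, with $a\in A_j$ and $b\in A_i$, do not all lie in $A_+$. Put $N=U_j\tens U_i$ and write $F(N)=F_0\oplus F_+$, where
\begin{equation*}
F_0=\Hom_U(N,A_0)\cong\Hom_U(N,U)\otimes V,\qquad F_+=\Hom_U(N,A_+).
\end{equation*}
The image of $\widehat{J}_{U_j,U_i}=\varepsilon_{U_j}*\varepsilon_{U_i}$ contains all the products above, so $\im J_{U_j,U_i}\not\subseteq F_+$.

In particular $F_0\neq0$, so $\Hom_U(U_j,U_i^*)\cong\Hom_U(N,U)\neq0$. Since $U_j$ and $U_i^*$ are simple, we may identify them. Then $\Hom_U(N,U)=\CC e_{U_i}$, so $F(e_{U_i})$ maps $V$ isomorphically onto $F_0$.

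The module $F(N)$ is semisimple by \eqref{eqn:F}. Hence $\im J_{U_j,U_i}$ has a simple submodule $S$ not contained in $F_+$. The projection of $S$ to $F_0\cong V$ is an isomorphism, and its projection to $F_+$ is zero because $\Hom_V(V,F_+)=0$ by (c). So $F_0=S\subseteq\im J_{U_j,U_i}$.
\end{proof}

The model for the next proof is a group-graded ring $R$ in which $1=\sum_ax_ay_a$ with $x_a\in R_g$ and $y_a\in R_{g^{-1}}$. There, $z\mapsto\sum_ax_a\otimes y_az$ inverts the multiplication map $R_g\otimes_{R_1}R_h\rightarrow R_{gh}$. In our situation, such a decomposition of the unit is available at first only on a module $P$ which surjects onto $V$, but this is enough.

\begin{theo}\label{thm:J_iso}
For $X$ in $\cU_A$ and $N$ in $\cU$, the map $J_{X,N}$ is an isomorphism.
\end{theo}

\begin{proof}
By additivity we may assume $X$ is simple. Then $M=X^*$ is a simple object of $\cU_A$ by Lemma \ref{lem:image}, and we may identify $X$ with $M^*$. Write $e=e_M$ and $c=c_M$. Let $p:P\hookrightarrow F(X)\tens F(M)$ be the inclusion of the preimage of $\im F(e)$ under $J_{X,M}$. By Lemma \ref{lem:image}, there is a surjection $q:P\rightarrow V$ with
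\begin{equation}\label{eqn:pq}
J_{X,M}\circ p=F(e)\circ q.
\end{equation}
Define
\begin{align*}
\lambda_N&=F(c\tens\Id_N)\circ J_{M,X\tens N}\ :\ F(M)\tens F(X\tens N)\longrightarrow F(N),\\
s_N&=(\Id_{F(X)}\tens\lambda_N)\circ(p\tens\Id)\ :\ P\tens F(X\tens N)\longrightarrow F(X)\tens F(N).
\end{align*}
We claim that $s_N$ is inverse to $J_{X,N}$ up to $q$, in the sense that
\begin{equation}\label{eqn:inverse}
J_{X,N}\circ s_N=q\tens\Id_{F(X\tens N)},\qquad s_N\circ(\Id_P\tens J_{X,N})=q\tens\Id_{F(X)\tens F(N)}.
\end{equation}

For the first identity, naturality of $J$ and \eqref{eqn:J_assoc}, then \eqref{eqn:pq} and naturality, and finally \eqref{eqn:zigzag} give
\begin{align*}
J_{X,N}\circ s_N&=F(\Id_X\tens c\tens\Id_N)\circ J_{X\tens M,X\tens N}\circ((J_{X,M}\circ p)\tens\Id)\\
&=F(\Id_X\tens c\tens\Id_N)\circ F(e\tens\Id_X\tens\Id_N)\circ(q\tens\Id)\\
&=q\tens\Id.
\end{align*}
The case $N=U$ says that $s_U=q\tens\Id_{F(X)}$. For the second identity, \eqref{eqn:J_assoc} and naturality give
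\begin{equation*}
\lambda_N\circ(\Id\tens J_{X,N})=F(c\tens\Id_N)\circ J_{M\tens X,N}\circ(J_{M,X}\tens\Id)=\lambda_U\tens\Id_{F(N)}.
\end{equation*}
Hence $s_N\circ(\Id_P\tens J_{X,N})=s_U\tens\Id_{F(N)}=q\tens\Id$, which proves the claim.

By right exactness, $q\tens\Id_W$ is surjective for every $W$ in $\cV$. So the first identity in \eqref{eqn:inverse} shows that $J_{X,N}$ is surjective. If $k:W\hookrightarrow F(X)\tens F(N)$ is the kernel of $J_{X,N}$, then the second gives
\begin{equation*}
k\circ(q\tens\Id_W)=(q\tens\Id)\circ(\Id_P\tens k)=s_N\circ(\Id_P\tens(J_{X,N}\circ k))=0.
\end{equation*}
Thus $k=0$, and $J_{X,N}$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) The category $\cU_A$ contains $U$ and is closed under duals by Lemma \ref{lem:image}. Let $Z$ be a simple summand of $U_i\tens U_j$, where $i,j\in I$. By \eqref{eqn:adjunction}, $U_j$ is a summand of $U_i^*\tens Z$. So by Theorem \ref{thm:J_iso}, the non-zero module $V_j$ is a summand of $F(U_i^*\tens Z)\cong F(U_i^*)\tens F(Z)$. Therefore $F(Z)\neq0$, which means that $Z$ lies in $\cU_A$.

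(2) By Theorem \ref{thm:J_iso}, $F$ restricts to a contravariant strong monoidal functor on the rigid category $\cU_A$, and its essential image is $\cV_A$. Hence $\cV_A$ is closed under tensor products and is rigid, with $V_i'\cong V_i^*\cong F(U_i^*)$ by \eqref{eqn:contra}. Using \eqref{eqn:adjunction}, Theorem \ref{thm:J_iso}, and then \eqref{eqn:F} together with (c), we get
\begin{align*}
\Hom_V(V_i,V_j)&\cong\Hom_V(V,V_j\tens V_i^*)\cong\Hom_V(V,F(U_j\tens U_i^*))\\
&\cong\Hom_U(U_j\tens U_i^*,U)\cong\Hom_U(U_j,U_i).
\end{align*}
This space has dimension $\delta_{i,j}$, so the semisimple modules $V_i$ are simple and pairwise non-isomorphic. The twist $\theta$ acts by the same scalar on $V_i$ and on $V_i^*\cong V_i'$, since these simple modules have the same conformal weights. Thus $\theta$ commutes with duality, and $\cV_A$ is ribbon.

(3) By (2), the linear functor $F$ matches the simple objects of the semisimple categories $\cU_A$ and $\cV_A$ bijectively, so it is an anti-equivalence between them. Therefore $\tau(M)=F(M^*)$ defines an equivalence $\tau:\cU_A\rightarrow\cV_A$, and $\tau(U_i)\cong V_i'$. The isomorphisms
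\begin{equation*}
J_{M^*,N^*}:\tau(M)\tens\tau(N)\longrightarrow F(M^*\tens N^*)=\tau(N\tens M)
\end{equation*}
make $\tau$ a tensor functor on $\cU_A$ with the order of tensor products reversed. Restoring the order with the braiding, we obtain a tensor functor on $\cU_A$ with structure isomorphisms
\begin{equation*}
K_{M,N}=\tau(\cR_{N,M})\circ J_{M^*,N^*}.
\end{equation*}
Since $\tau(\cR_{M,N})=F(\cR_{M^*,N^*})$, equation \eqref{eqn:J_braid} yields
\begin{equation*}
K_{N,M}\circ\cR_{\tau(M),\tau(N)}=J_{M^*,N^*}=\tau(\cR_{N,M}^{-1})\circ K_{M,N}.
\end{equation*}
This is \eqref{eqn:reversed}, so $\tau$ is braid-reversed.
\end{proof}

\subsection{Superalgebra extensions}

The same proof gives the superalgebra version \cite[Theorem 4.9]{McR2}, again with no additional hypotheses for infinite $I$. Suppose $A$ is a simple $\ZZ$- or $\frac{1}{2}\ZZ$-graded conformal vertex superalgebra satisfying (a)--(e), where each $A_i$ is homogeneous of some parity $\vert i\vert\in\ZZ/2\ZZ$ and $\vert0\vert=0$. Equation \eqref{eqn:simple} holds for homogeneous $b$, which is all that Lemma \ref{lem:image} needs. The only other change is the sign in skew-symmetry. It enters Lemma \ref{lem:star}(4), and it multiplies one side of \eqref{eqn:J_braid} by $(-1)^{\vert i\vert\vert j\vert}$ when $M=U_i$ and $N=U_j$. Since $\iota_A$ is even, the unit identities are unaffected.

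Thus $F$ is still a tensor anti-equivalence, and conclusions (1) and (2) hold. The isomorphism $J_{U_i,U_j}$ takes values in homomorphisms whose images have parity $\vert i\vert+\vert j\vert$, so every simple summand of $U_i\tens U_j$ has this parity. Hence $\cU_A$ and $\cV_A$ are $\ZZ/2\ZZ$-graded tensor categories, and duality preserves degrees. Conclusion (3) then holds with the sign $(-1)^{\vert i\vert\vert j\vert}$ inserted in \eqref{eqn:reversed} for $M=U_i$ and $N=U_j$.

\end{document}
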